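\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cat}[1]{\mathbb{#1}}
\newcommand{\ob}[1]{\mathcal{#1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\perfc}[1]{\mathbb{D}^p_c(#1)}
\newcommand{\Linf}{L^{\langle-\infty\rangle}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\pt}{\mathrm{pt}}

\title{Excision for Witt groups of perfect complexes of sheaves}
\author{Claude}
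\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Woolf proved that the Witt groups of constructible sheaves form a generalised homology theory on compact polyhedra. He left open whether the Witt groups of Verdier's perfect complexes satisfy excision, and whether the two theories agree. We prove excision for the perfect Witt groups whenever the overlap is a Euclidean neighbourhood retract (ENR). It follows that on ENRs they are the symmetric L-homology groups, and that on polyhedra they are the constructible Witt groups. The identification with L-homology holds for every commutative ring with vanishing negative K-groups, whether or not $2$ is invertible, and for every commutative ring after a change of decoration. We also prove that excision is false in general. With rational coefficients it fails for the suspension of the Hawaiian earring, and it fails among cohomologically locally connected spaces.

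MSC: 19G12, 19G24, 55N20, 55N30.

Keywords: Witt groups, perfect complexes, Verdier duality, excision, L-theory.
\end{abstract}

\section{Introduction}

Woolf \cite{woolf} attaches two kinds of Witt groups to a space $X$ and a regular Noetherian ring $R$ of finite Krull dimension in which $2$ is invertible. The perfect Witt groups $W^p_*(X)$ are those of the category $\perfc{X}$ of compactly supported perfect complexes of sheaves, with Verdier duality. They depend only on the topology of $X$. The constructible Witt groups $W^c_*(X)$ require a PL structure. His main theorem is that $W^c_*$ is a generalised homology theory on compact polyhedra. For $W^p_*$ he verifies every axiom except excision. He leaves open both excision \cite[\S3.5]{woolf} and the question of whether $W^c_*(X)\to W^p_*(X)$ is an isomorphism \cite[\S3.6]{woolf}. We settle both questions.

Suppose that the interiors of $A$ and $B$ cover $X$. If $A^\circ\cap B^\circ$ is an ENR, we show that the excision functor
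\begin{equation}\label{exc}
\perfc{B}/\perfc{A\cap B}\longrightarrow\perfc{X}/\perfc{A}
\end{equation}
is an equivalence. For every ENR $X$ we obtain a natural isomorphism
\[
W^p_*(X)\cong H_*(X;L(R)),
\]
where $L(R)$ is the periodic projective symmetric L-spectrum (Theorem \ref{main}). This covers all topological manifolds and all ENR homology manifolds, and it gives $W^c_*\cong W^p_*$ on polyhedra. The only condition on the commutative ring $R$ is that its negative K-groups vanish, so $R=\zz$ is allowed. This condition is necessary for the statement about (\ref{exc}). Without it, the computation remains true with $\Linf$ in place of $L$.

The condition on the overlap cannot be dropped. For $R=\qq$ we construct a decomposition of a $2$-dimensional Peano continuum for which the kernel of $W^p_0(B,A\cap B)\to W^p_0(X,A)$ contains an element of infinite order. In a second example $X$, $A$, $B$ and $A\cap B$ are all cohomologically locally connected (Theorem \ref{failure}). Thus $W^p_*$ is not a homology theory on the class of spaces for which it was defined, nor on the smaller class of spaces whose constant sheaf is perfect.

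\subsection*{Self-dual sheaves and L-theory}

Ranicki \cite{ranicki} describes the L-homology of a simplicial complex in terms of chain complexes which satisfy Poincar\'e duality over each simplex. Woolf's theorem translates this into the language of constructible sheaves. Lurie's lectures \cite{lurie} give a version for polyhedra with much more general coefficients.

In these theories excision holds because an object can be cut along a subpolyhedron. Perfect complexes are defined by a finiteness condition on restriction maps, and cutting along a closed set can destroy that condition, even on an interval. Ranicki and Weiss \cite[\S4]{rw} meet the same difficulty for a cosheaf counterpart of $\perfc{X}$ over $\zz$. They state that they can prove homotopy invariance but not excision, and they pass to the subcategory generated by singular simplices.

\subsection*{Survey of results}

In \S\ref{categorical} we list the facts we need about K- and L-theory. In \S\ref{perfect} we set up perfect complexes over an arbitrary commutative ring.

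The main step of \S\ref{excision} is Theorem \ref{cutoff}. If $\F$ is perfect on an ENR and $Z$ is compact, then the restriction $\F\to\F_Z$ factors through a perfect complex supported near $Z$. That complex is an infinite extension of pieces which are visible only at smaller and smaller scales. This gives excision up to direct summands, and hence a computation of the K-theory of $\perfc{X}$. The computation in turn shows that no summands are missing.

The counterexamples are in \S\ref{counter}. Signature defects detect a Witt class on the Hawaiian earring, and an explicit null-bordism kills its suspension.

\subsection*{Connections with other work}

The closest recent work concerns completed cosheaves. These form a large category whose compact objects are an unbounded analogue of perfect complexes. Bartels, Efimov and Nikolaus identify its continuous K-theory on a compact ANR with homology, see \cite[Theorem 11.1]{efimov} and \cite{harr}. Harr \cite{harr} proves codescent for it along closed covers by ANRs. Those theorems are about the large category and do not involve forms. Our problem is to cut the small objects themselves, and we do not use them.

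Several of our tools are borrowed. The thickening functors are those of Kashiwara and Schapira \cite{ksp}. Limits of sequences of sheaves with small cones appear in \cite{ai,gv}. The role of negative K-groups in excision is familiar from controlled algebra \cite{pw}. The study of signature defects as functions on a representation variety comes from link concordance \cite{levine}.

\section{Witt groups and localisation}\label{categorical}

\subsection{L-theory and K-theory}

We work with stable $\infty$-categories, so that cones are functorial. A Poincar\'e category $\cat{C}$ is a stable $\infty$-category with a quadratic functor $Q$ which determines a duality $D$. It has an L-spectrum $L(\cat{C})$, see \cite{lurie,cdh2}. We use the following results.

\begin{enumerate}
\item[(F1)] Let $\cat{A}\subset\cat{C}$ be thick and preserved by $D$. Left Kan extension of $Q$ makes $\cat{C}/\cat{A}$ a Poincar\'e category, and $L(\cat{A})\to L(\cat{C})\to L(\cat{C}/\cat{A})$ is a fibre sequence. The functor $L$ commutes with filtered colimits \cite{lurie,cdh2}.

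\item[(F2)] Suppose $2$ is invertible. Then $\pi_nL(\cat{C})$ is Balmer's Witt group $W^{-n}$ of the homotopy category. A \emph{form of dimension $n$} on $x$ is a symmetric morphism $x\to Dx[-n]$. Its cone carries a non-degenerate form $\partial x$ of dimension $n-1$, the \emph{boundary}. The boundary is unique up to isometry and is compatible with duality-preserving exact functors. A non-degenerate form has zero Witt class exactly when it is a boundary, and $\partial$ induces the connecting map in (F1) \cite{balmer,cdh2}.

\item[(F3)] Non-connective K-theory $K$ is additive, takes Verdier quotients to fibre sequences, commutes with filtered colimits, and is invariant under idempotent completion \cite{bgt}. A dense subcategory with the same Grothendieck group as the ambient category is the whole category \cite{thomason}. Consequently, if $\cat{C}$ is idempotent complete and $\cat{A}$ is thick with $K_{-1}(\cat{A})=0$, then $\cat{C}/\cat{A}$ is idempotent complete.

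\item[(F4)] The functor $\Linf$ has the fibre sequences of (F1) and is invariant under idempotent completion. For idempotent complete $\cat{C}$, the cofibre of $L(\cat{C})\to\Linf(\cat{C})$ is naturally the Tate spectrum $(\tau_{<0}K(\cat{C}))^{tC_2}$, see the Introduction to \cite{cdh4}. In particular $\Linf$ commutes with filtered colimits of such categories, since the Tate construction does so on coconnective spectra.
\end{enumerate}

\subsection{Two factorisation lemmas}

Both lemmas are standard. The first is an argument of Wilder's type, and the second is Verdier's criterion.

\begin{lemma}\label{twostep}
Let $\ob{Q}$ be a class of objects closed under extensions. Suppose given cofibre sequences $a_i\to b_i\to c_i$ for $i=0,1,2$, and maps from each sequence to the next. If $c_0\to c_1$ and $a_1\to a_2$ factor through objects of $\ob{Q}$, then so does $b_0\to b_2$.
\end{lemma}
\begin{proof}
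Let the factorisations be through $c$ and $a$ respectively. Then $b_0\to b_2$ factors through $(b_1\times_{c_1}c)\sqcup_{a_1}a$, which is an extension of $c$ by $a$.
\end{proof}

A tower $\cdots\to b_1\to b_0$ is \emph{of type $\ob{Q}$} if for each $k$ some transition map $b_{k'}\to b_k$ factors through an object of $\ob{Q}$. By the lemma, towers of type $\ob{Q}$ are closed under extensions.

\begin{lemma}\label{verdier}
Let $\cat{A},\cat{B}\subset\cat{C}$ be thick. Suppose that every map from an object of $\cat{B}$ to an object of $\cat{A}$ factors through $\cat{A}\cap\cat{B}$. Then $\cat{B}/(\cat{A}\cap\cat{B})\to\cat{C}/\cat{A}$ is fully faithful. If $\cat{C}$ is Poincar\'e and $D$ preserves $\cat{A}$ and $\cat{B}$, then the quadratic functor of the target restricts to that of the source.
\end{lemma}
\begin{proof}
In $\cat{C}/\cat{A}$ the spectra $\hom(x,y)$ and $Q(x)$ are the filtered colimits of $\hom(x',y)$ and $Q(x')$, where $x'$ is the fibre of a map $x\to a$ with $a\in\cat{A}$. For $x\in\cat{B}$, the hypothesis says that the maps with $a\in\cat{A}\cap\cat{B}$ are cofinal.
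\end{proof}

\section{Perfect complexes of sheaves}\label{perfect}

From now on $R$ is a commutative ring. A \emph{space} is locally compact, Hausdorff and of finite cohomological dimension; the last condition is the usual one for Verdier duality with bounded complexes. An ENR is a space homeomorphic to a retract of an open subset of some $\rr^d$. Open subsets of ENRs are ENRs.

We write $\cat{D}(X)$ for the derived $\infty$-category of sheaves of $R$-modules. All functors are derived. We use proper base change, the projection formula and Verdier duality freely, see \cite{ks} and, for arbitrary rings, \cite{spaltenstein}. For locally closed $Y$, the complex $\F_Y$ is $\F|_Y$ extended by zero. Supports are closed by definition.

\subsection{Definitions}

For compact $K$ put $\F(K)=\Gamma(K;\F|_K)$. This functor commutes with direct sums. The notation $K\Subset L$ means that $K$ and $L$ are compact and $K\subset L^\circ$.

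A map of complexes of $R$-modules is \emph{compact} if it factors, in the derived category, through a perfect complex of modules. A complex of modules has \emph{amplitude at most $a$} if its Tor-amplitude lies in $[-a,a]$. A complex of sheaves has amplitude at most $a$ if all its stalks do. This condition is preserved by extensions and filtered colimits. If it holds, and $X$ has cohomological dimension $d$, then $\F(K)$, $\Gamma_c(U;\F)$ and $f_!\F$ have amplitude at most $a+d$, by the projection formula.

\begin{definition}
A complex $\F\in\cat{D}(X)$ is \emph{perfect} if it has finite amplitude and $\F(L)\to\F(K)$ is compact whenever $K\Subset L$. The perfect complexes with compact support form the category $\perfc{X}$.
\end{definition}

By Lemma \ref{twostep}, $\perfc{X}$ is thick in $\cat{D}(X)$, and so is idempotent complete. It is immediate that proper pushforward preserves perfect complexes, and that a complex is perfect exactly when its restriction to its support is. Hence every continuous map $f$ induces a functor $f_*=f_!$ on $\perfc{-}$. For locally closed $Y\subset X$, this identifies $\perfc{Y}$ with the objects of $\perfc{X}$ supported in $Y$.

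\begin{remark}
For the rings considered in \cite{woolf} this is the category considered there. For those rings finite amplitude means bounded. Verdier's condition is that each neighbourhood $U$ of a point contains a neighbourhood $V$ for which $\Gamma(U;\F)\to\Gamma(V;\F)$ is compact. Our condition implies his. Conversely, his condition is preserved by proper pushforward \cite[\S3.1]{woolf}. Given $K\Subset L$, choose $f:X\to[0,1]$ equal to $0$ on $K$ and to $1$ outside $L$. His condition for $f_*\F$ at $0$ shows that $\F(L)\to\F(K)$ is compact.
\end{remark}

\begin{lemma}\label{lazard}
A compact map to a complex $M$ of amplitude at most $a$ factors through a perfect complex of amplitude at most $a$.
\end{lemma}
\begin{proof}
Represent $M$ by $M^{-a}\to\cdots\to M^a$ with $M^{-a}$ flat and the other terms free. By Lazard's theorem, $M^{-a}$ is a filtered colimit of finitely generated free modules. Using finite subsets of bases of the other terms, we write $M$ as a filtered colimit of finite free complexes in the same degrees. A map from a perfect complex to $M$ factors through one of them.
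\end{proof}

Call a compact set $K$ \emph{good} for $\F$ if, whenever $K\Subset L$, there is $L'$ with $K\Subset L'\subset L$ such that $\F(L)\to\F(L')$ is compact.

\begin{lemma}\label{criterion}
Let $\F$ have finite amplitude. Suppose that some family of good sets is closed under finite intersections and contains a neighbourhood base at each point. Then $\F$ is perfect.
\end{lemma}
\begin{proof}
If $K_1$, $K_2$ and $K_1\cap K_2$ are good, then so is $K_1\cup K_2$. To see this, apply Lemma \ref{twostep} to the Mayer--Vietoris sequences
\[
\F(L_1\cap L_2)[-1]\to\F(L_1\cup L_2)\to\F(L_1)\oplus\F(L_2),
\]
where $L_i$ runs through the compact neighbourhoods of $K_i$. By induction, finite unions of members of the family are good. If $K\Subset L$, there is such a union $K'$ with $K\subset K'\Subset L$.
\end{proof}

We note three consequences.
\begin{enumerate}
\item Perfectness is a local property of complexes of finite amplitude: use the compact sets subordinate to an open cover. So if $\F$ is perfect and $\ob{L}$ is a local system of finitely generated free modules over a commutative $R$-algebra, then $\F\otimes\ob{L}$ is perfect over that algebra.
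\item External products of perfect complexes are perfect: use products of compact sets and the K\"unneth formula.
\item The constant sheaf on a simplex is perfect: use convex sets. So a complex with perfect stalks which is constructible for a finite triangulation is perfect.
\end{enumerate}

\subsection{Duality}

Write $M^\vee$ for the dual of a complex of modules, $\omega_X$ for the dualising complex, and $D$ for Verdier duality. Thus $\Gamma(U;D\F)=\Gamma_c(U;\F)^\vee$. For regular rings the next result is classical, see \cite[\S3.1]{woolf}.

\begin{proposition}\label{duality}
The functor $D$ preserves $\perfc{X}$, and increases amplitude by at most the cohomological dimension of $X$. On $\perfc{X}$, biduality holds and $D$ commutes with extension of scalars.
\end{proposition}
\begin{proof}
Replacing $X$ by the support of $\F$, we may assume $X$ is compact. Then $X\Subset X$, so $\F(X)$ is perfect. Let $U,V$ be open with $\overline U\subset V$. The sequences
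\begin{equation}\label{gammac}
\F(X-U)[-1]\to\Gamma_c(U;\F)\to\F(X)
\end{equation}
and Lemma \ref{twostep} show that $\Gamma_c(U;\F)\to\Gamma_c(V;\F)$ is compact. Applying Lemma \ref{lazard} and dualising gives the first sentence.

We have $\Gamma_c(U;D\F)=\colim_{K\subset U}\F(K)^\vee$. So on $U$ the biduality map is the limit of the maps $\F(K)\to\F(K)^{\vee\vee}$. The functor $M\mapsto\cone(M\to M^{\vee\vee})$ kills perfect complexes, and hence kills compact maps. The system of cones is therefore pro-zero, and its limit vanishes. For an $R$-algebra $R'$, argue in the same way on stalks, using the cone of $M^\vee\otimes R'\to\hom_R(M,R')$.
\end{proof}

We make $\perfc{X}$ a Poincar\'e category by setting
$Q(\F)=(\Gamma(X;\F\otimes\F)^\vee)^{hC_2}$.
Its duality is $D$. The functors $f_*$ are coherently lax symmetric monoidal, being right adjoint to the functors $f^*$, and they commute with $D$ by Verdier duality. So $X\mapsto\perfc{X}$ is a functor to Poincar\'e categories. We define
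\[
W^p_n(X)=\pi_nL(\perfc{X}),\qquad W^p_n(X,A)=\pi_nL(\perfc{X}/\perfc{A}).
\]
By (F2) these are Woolf's groups under his hypotheses. We write $L(R)$, $\Linf(R)$ and $K(R)$ for the spectra attached to $\perfc{\pt}$.

\subsection{Infinite sums}

Let $X$ be compact. A sequence $(\F_n)$ in $\perfc{X}$ is \emph{null} if its amplitudes are uniformly bounded and, for each $K\Subset L$, the map $\F_n(L)\to\F_n(K)$ is zero for almost all $n$.

\begin{lemma}\label{null}
Null sequences are closed under termwise cones and duals. Direct sum is a duality-preserving exact functor from null sequences to $\perfc{X}$.
\end{lemma}
\begin{proof}
Closure under cones is Lemma \ref{twostep} with $\ob{Q}=\{0\}$. Taking $K=L=X$ shows that $\F_n(X)=0$ for almost all $n$, so closure under duals follows from (\ref{gammac}). The sum is perfect by definition. The map $\bigoplus\F_n\to\prod\F_n$ is an isomorphism, because the stalk cohomology of its cone at $x$ is
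\[
\colim_{U\ni x}\ \Big(\prod_n H^*(U;\F_n)\Big/\bigoplus_n H^*(U;\F_n)\Big)=0.
\]
Applying this to the duals gives $D\bigoplus\F_n=\prod D\F_n=\bigoplus D\F_n$.
\end{proof}

\begin{lemma}\label{bars}
Let $X$ be compact metric, and let $h:X\to[0,1]$ and $s:[0,1]\to X$ be continuous. A sequence $(\F_n)$ in $\perfc{X}$ of uniformly bounded amplitude is null provided that
\begin{enumerate}
\item $\sup\{\operatorname{dist}(x,sh(x)):x\in\supp\F_n\}\to0$, and
\item $h_*\F_n$ is a finite, possibly empty, sum of shifts of sheaves $R_I$, where the $I$ are half-open intervals of length at most $\epsilon_n$, and $\epsilon_n\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given $K\Subset L$, choose $s^{-1}K\Subset J\Subset J'\subset s^{-1}(L^\circ)$. For large $n$, the first condition gives $K\cap\supp\F_n\subset h^{-1}J$ and $h^{-1}J'\cap\supp\F_n\subset L$. So $\F_n(L)\to\F_n(K)$ factors through $h_*\F_n(J')\to h_*\F_n(J)$. A sufficiently short half-open interval $I$ either lies in $J'$ or misses $J$. In the first case $R_I(J')=\Gamma_c(I;R)=0$, and in the second $R_I(J)=0$.
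\end{proof}

\subsection{Homotopy invariance}

\begin{proposition}\label{homotopy}
The spectra $L(\perfc{X})$, $K(\perfc{X})$ and $\Linf(\perfc{X})$ are homotopy invariant functors of $X$.
\end{proposition}
\begin{proof}
For $L$ and $K$ it suffices to show that the two inclusions $i_0,i_1:X\to X\times[0,1]$ induce the same map on homotopy groups. For $L$ this is Woolf's argument: if $\F$ is a Poincar\'e object, then $\F\boxtimes R_{[0,1]}$ is a cobordism from $i_{0*}\F$ to $i_{1*}\F$.

For $K$ we use a swindle. Let $\ob{S}$ be the sum of the sheaves $R_I$ over all dyadic intervals $I=[j2^{-n},(j+1)2^{-n})\subset[0,1)$. Let $\ob{S}_l$ and $\ob{S}_r$ be the corresponding sums over their left and right halves. All three are perfect by Lemmas \ref{null} and \ref{bars}. There is an exact sequence $0\to\ob{S}_l\to\ob{S}\to\ob{S}_r\to0$, and also $\ob{S}\cong R_{[0,1)}\oplus\ob{S}_l\oplus\ob{S}_r$. So $[R_{[0,1)}]=0$ in $K_0(\perfc{[0,1]})$, and likewise $[R_{(0,1]}]=0$. Thus $[R_{\{0\}}]=[R_{[0,1]}]=[R_{\{1\}}]$. By additivity, the map induced on $K_*$ by $-\boxtimes\E$ depends only on $[\E]$. Hence $i_{0*}=i_{1*}$.

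The statement for $\Linf$ now follows from (F4).
\end{proof}

\section{Excision}\label{excision}

\subsection{Thickening}

Give $\rr^d$ the maximum norm. Write $K^r$ for the closed $r$-neighbourhood of $K$, and $B_r=\{0\}^r$. A \emph{box} is a product of compact intervals. Let $\Delta_r=\{(x,y):|x-y|\le r\}$. For a closed subset $N$ of some $\Delta_r$ put
\[
\Phi_N\E=p_{1*}\big((p_2^*\E)_N\big),\qquad T_r=\Phi_{\Delta_r}.
\]
Restriction makes $\Phi_N$ contravariant in $N$. So there are maps $T_s\to T_r\to T_0=\mathrm{id}$ for $s\ge r$.

The functor $T_r$ is convolution with $R_{B_r}$, that is, external product followed by pushforward along addition. It therefore preserves $\perfc{\rr^d}$. It enlarges supports by at most $r$, and increases amplitude by at most $d$. For a box $K$ there is an isomorphism
\begin{equation}\label{box}
\E(K^r)\cong(T_r\E)(K),
\end{equation}
natural in $K$ and $r$. This holds because $p_2:\Delta_r\cap(K\times\rr^d)\to K^r$ has non-empty compact convex fibres. Taking $K$ to be a point gives $\colim_{r\to0}T_r\E\cong\E$.

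Say that $\E$ is \emph{$t$-small} if $\E(K^t)\to\E(K)$ is zero for every box $K$. Sums of $t$-small complexes are $t$-small. By Lemma \ref{twostep}, an extension of a $t$-small complex by a $t'$-small one is $(t+t')$-small.

\begin{lemma}\label{small}
\begin{enumerate}
\item The complex $C_t\E=\cone(T_t\E\to\E)$ is $t$-small.
\item If $r\le s<t$ and $\E'=\cone(T_s\E\to T_r\E)$, then $T_t\E'\to\E'$ is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{box}), the map in the first part is
\[
\cone\big(\E(K^{2t})\to\E(K^t)\big)\to\cone\big(\E(K^t)\to\E(K)\big).
\]
It factors through the cone of the identity of $\E(K^t)$.

In the second part, $\E'$ is the convolution of $\E$ with $\ob{N}=\cone(R_{B_s}\to R_{B_r})$. So it suffices to show that $T_t\ob{N}\to\ob{N}$ is zero. If $|x|\le t$, then $\{x\}^t$ meets both $B_s$ and $B_r$ in non-empty convex sets, so $(T_t\ob{N})_x=0$. Thus $T_t\ob{N}$ and $\ob{N}$ have disjoint supports.
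\end{proof}

\subsection{Cutting off a perfect complex}

\begin{theorem}\label{cutoff}
Let $\F$ be a perfect complex on a space $X$. Let $V\subset X$ be an open subset which is an ENR, and let $Z\subset V$ be compact. Then $\F\to\F_Z$ factors through an object of $\perfc{V}$.
\end{theorem}

\begin{proof}
Choose compact sets $Z=Z_0\Subset Z_1\Subset\cdots\subset S\subset V$, and put $\F_k=\F_{Z_k}$. Embed $V$ in an open set $\Omega\subset\rr^d$ which retracts onto it, and regard $\F_S$ and the $\F_k$ as complexes on $\rr^d$. It suffices to factor $\F_S\to\F_0$ through an object of $\perfc{\Omega}$, since we can then push forward along the retraction. Note that
\begin{equation}\label{tame}
\F_{k+1}(L)\to\F_k(K)\ \text{ is compact whenever $K\Subset L$ in $\rr^d$,}
\end{equation}
because $K\cap Z_k\Subset L\cap Z_{k+1}$ in $V$.

Let $\F$ have amplitude at most $a$, and choose $\epsilon>0$ with $S^{2\epsilon}\subset\Omega$. Let $\ob{Q}(b,\eta)$ be the class of perfect complexes of amplitude at most $b$ supported in $S^\eta$. It is closed under extensions. For $n,k\ge0$ put
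\[
s_n=2^{-n}\epsilon,\qquad r_{n,k}=(1-2^{-k})s_n,\qquad \ob{A}_{n,k}=T_{r_{n,k}}\F_k.
\]
Restriction gives a commutative diagram consisting of maps
\[
T_{s_n}\F_S\to\ob{A}_{n,k+1}\to\ob{A}_{n,k}\quad\text{and}\quad\ob{A}_{n,k}\to\ob{A}_{n+1,k},
\]
all lying over $\ob{A}_{n,0}=\F_0$.

\medskip
\emph{Step 1. For each $n$ the tower $(\ob{A}_{n,k})_k$ is of type $\ob{Q}(a+d,\epsilon)$.}

Fix $k$, and write $r=r_{n,k}$ and $r'=r_{n,k+1}$. Choose a locally finite linear triangulation of $\rr^d$ of mesh at most $\mu=(r'-r)/2$. Choose a strictly increasing sequence $u_j$ in $[r,r+\mu]$, and put
\[
N_j=\bigcup_\sigma\ \sigma\times\sigma^{u_j},
\]
the union being over closed simplices. Then $\Delta_r\subset N_j\subset N_{j+1}\subset\Delta_{r'}$. So for $j>k$ the map $\ob{A}_{n,j}\to\ob{A}_{n,k}$ factors through $\Phi_{N_j}\F_j$, compatibly in $j$. It is therefore enough to show that the tower $(\Phi_{N_j}\F_j)_j$ has the stated type.

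Over an open simplex $\mathring\sigma$, the set $N_j$ is the product $\mathring\sigma\times\operatorname{st}(\sigma)^{u_j}$, where $\operatorname{st}(\sigma)$ is the closed star. The skeletal filtration thus expresses our tower as an iterated extension of the towers
\[
\big(R_{\mathring\sigma}\otimes\F_j(\operatorname{st}(\sigma)^{u_j})\big)_j.
\]
These vanish unless $\sigma\subset S^{r'}\subset S^\epsilon$, so only finitely many occur. Each is of type $\ob{Q}(a+d,\epsilon)$, by (\ref{tame}) and Lemma \ref{lazard}. Lemma \ref{twostep} completes the step.

\medskip
\emph{Step 2. Put $\E_{n,k}=\cone(\ob{A}_{n,k}\to\ob{A}_{n+1,k})$. For all $n$ and $k$, some map $\E_{n,k'}\to\E_{n,k}$ factors through an $s_n$-small object of $\ob{Q}(a+2d+2,2\epsilon)$.}

By Step 1 and Lemma \ref{twostep}, there is a factorisation $\E_{n,k'}\to\ob{P}\to\E_{n,k}$ with $\ob{P}\in\ob{Q}(a+d+1,\epsilon)$. The composite $T_{s_n}\ob{P}\to\ob{P}\to\E_{n,k}$ factors through $T_{s_n}\E_{n,k}\to\E_{n,k}$, which is zero by Lemma \ref{small}. So $\ob{P}\to\E_{n,k}$ factors through $C_{s_n}\ob{P}$. This complex has the required properties.

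\medskip
\emph{Step 3. Construction of the factorisation.}

We construct integers $k_0\le k_1\le\cdots$ and, in the category of objects over $\F_0$, maps $\ob{A}_{n,k_n}\to\G_n$ and commutative squares
\begin{equation}\label{ladder}
\begin{array}{ccc}
\ob{A}_{n,k_{n+1}}&\longrightarrow&\ob{A}_{n+1,k_{n+1}}\\
\downarrow&&\downarrow\\
\G_n&\longrightarrow&\G_{n+1}.
\end{array}
\end{equation}
Step 1 provides $\ob{A}_{0,k_0}\to\G_0\to\F_0$ with $\G_0\in\ob{Q}(a+d,\epsilon)$.

Suppose $\ob{A}_{n,k_n}\to\G_n\to\F_0$ is given. Together with $\ob{A}_{n+1,k_n}\to\F_0$, it induces a map of cones $\E_{n,k_n}\to\F_0/\G_n$. Choose $\E_{n,k_{n+1}}\to\ob{P}_n\to\E_{n,k_n}$ as in Step 2, and set
\[
\G_{n+1}=\F_0\times_{\F_0/\G_n}\ob{P}_n.
\]
There is a cofibre sequence $\G_n\to\G_{n+1}\to\ob{P}_n$. The map of cofibre sequences
\[
(\ob{A}_{n,k_{n+1}}\to\ob{A}_{n+1,k_{n+1}}\to\E_{n,k_{n+1}})\longrightarrow(\G_n\to\F_0\to\F_0/\G_n)
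\]
factors through it, by the universal property of the pullback. This gives (\ref{ladder}).

Let $\G=\colim\G_n$. The squares (\ref{ladder}) give a map of sequences $(T_{s_n}\F_S)_n\to(\G_n)_n$ over $\F_0$. Taking colimits, we factor the restriction map as $\F_S\to\G\to\F_0$.

\medskip
\emph{Step 4. The complex $\G$ lies in $\perfc{\Omega}$.}

Every $\G_n$ lies in $\ob{Q}(a+2d+2,2\epsilon)$. So $\G$ has finite amplitude and is supported in $S^{2\epsilon}$. For $m>n$, the complex $\G_m/\G_n$ is an iterated extension of $\ob{P}_n,\dots,\ob{P}_{m-1}$. It is therefore $2s_n$-small. The colimit $\G/\G_n$ is the cone of an endomorphism of $\bigoplus_{m>n}\G_m/\G_n$, so it is $4s_n$-small.

Given a box $K$ and $\eta>0$, choose $n$ with $4s_n\le\eta$. Then the map $(\G/\G_n)(K^{3\eta})\to(\G/\G_n)(K^{2\eta})$ is zero, and $\G_n(K^{2\eta})\to\G_n(K^\eta)$ is compact. By Lemma \ref{twostep}, $\G(K^{3\eta})\to\G(K^\eta)$ is compact. Thus all boxes are good for $\G$, and Lemma \ref{criterion} applies.
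\end{proof}

\subsection{The excision functor}

\begin{proposition}\label{dense}
Let $A,B$ be locally closed subsets of a space $X$ with $X=A^\circ\cup B^\circ$, and suppose $O=A^\circ\cap B^\circ$ is an ENR. Then the functor (\ref{exc}) is fully faithful and identifies the quadratic functors. Every object of its target is a summand of an object in its image. If $K_{-1}(\perfc{O})=0$, it is an equivalence.
\end{proposition}

\begin{proof}
Let $\cat{D}_c(Y)\subset\cat{D}(X)$ consist of all complexes with compact support contained in $Y$. Put $\cat{T}=\cat{D}_c(X)/\cat{D}_c(O)$, formed in a larger universe. For $Y\supset O$ put $\cat{P}(Y)=\perfc{Y}/\perfc{O}$.

A map from a perfect complex $\F$ to a complex with compact support $Z\subset O$ factors through $\F_Z$. By Theorem \ref{cutoff} it factors through $\perfc{O}$. So by Lemma \ref{verdier} each $\cat{P}(Y)$ is a full subcategory of $\cat{T}$. Since $\cat{D}_c(Y)$ is thick and contains $\cat{D}_c(O)$, the property of being supported in $Y$ is invariant under isomorphism in $\cat{T}$. Thus $\cat{P}(Y)$ consists of the objects of $\cat{P}(X)$ with this property.

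Let $\F\in\perfc{X}$ have support $S$. Choose $f:S\to[0,1]$ equal to $0$ on $S-A^\circ$ and to $1$ on $S-B^\circ$. Since $f^{-1}(1/2)$ is a compact subset of $O$, in $\cat{T}$ we have
\[
\F\cong\F'\oplus\F'',\qquad\F'=\F_{\{f<1/2\}},\quad\F''=\F_{\{f>1/2\}}.
\]
The summands are supported in $S\cap B^\circ$ and $S\cap A^\circ$ respectively. They need not be perfect. However, $\F'\oplus\F'[1]$ and $\F''\oplus\F''[1]$ are cones of idempotent endomorphisms of $\F$, so they lie in $\cat{P}(X)$.

Now let $\F\in\cat{P}(B)$ and $\G\in\cat{P}(A)$, and split both in this way. Any map from $\E\in\cat{D}_c(B^\circ)$ to $\G''$ factors through $\E_{\supp\G''}\in\cat{D}_c(O)$. Hence every map $\F'\to\G''$ in $\cat{T}$ is zero. It follows that every map $\F\to\G$ in $\cat{T}$ factors through $\ob{M}=\F''\oplus\G'$. It therefore factors through $\ob{M}\oplus\ob{M}[1]$, which lies in $\cat{P}(A\cap B)$. Lemma \ref{verdier} now applies to
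\[
\cat{P}(B)/\cat{P}(A\cap B)\to\cat{P}(X)/\cat{P}(A).
\]
By transitivity of quotients and of Kan extensions, this is the functor (\ref{exc}). The first assertion follows.

For any $\F\in\cat{P}(X)$, the object $\F\oplus\F[1]$ is isomorphic modulo $\cat{P}(A)$ to $\F'\oplus\F'[1]\in\cat{P}(B)$. This gives the second assertion. Finally, if $K_{-1}(\perfc{O})=0$ then $\cat{P}(X)$ is idempotent complete by (F3). In that case $\F'\in\cat{P}(B)$ and $\F''\in\cat{P}(A)$.
\end{proof}

\subsection{Perfect Witt groups of ENRs}

\begin{lemma}\label{recognition}
Let $E$ be a homotopy invariant functor from ENRs to spectra, with $E(\emptyset)=0$. Suppose $E$ takes covers by two open sets to pushout squares, and directed unions of open sets to colimits. Then there is a natural equivalence $X_+\wedge E(\pt)\simeq E(X)$.
\end{lemma}
\begin{proof}
The assembly map \cite{ww} is the natural map
\[
X_+\wedge E(\pt)\simeq\colim_{\Delta^n\to X}E(\Delta^n)\to E(X).
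\]
It is an equivalence for convex open subsets of $\rr^d$. By induction it is an equivalence for finite unions of these, and then for all open subsets of $\rr^d$. Finally, a retract of an equivalence is an equivalence.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a commutative ring.
\begin{enumerate}
\item For ENRs $X$ there are natural equivalences
\[
K(\perfc{X})\simeq X_+\wedge K(R),\qquad\Linf(\perfc{X})\simeq X_+\wedge\Linf(R).
\]
\item Suppose $K_{-i}(R)=0$ for all $i>0$, as holds when $R$ is regular Noetherian. Let $A,B$ be locally closed subsets of a space $X$ such that $X=A^\circ\cup B^\circ$ and $A^\circ\cap B^\circ$ is an ENR. Then (\ref{exc}) is an equivalence of Poincar\'e categories, and so
\[
W^p_*(B,A\cap B)\cong W^p_*(X,A).
\]
\item Under the same hypothesis on $R$, the perfect Witt groups form a generalised homology theory on pairs of ENRs and continuous maps. There are natural isomorphisms
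\[
W^p_*(X,A)\cong H_*(X,A;L(R)).
\]
\item Conversely, let $n>0$. If (\ref{exc}) is an equivalence for the cover of $S^n$ by the complements of its two poles, then $K_{-n}(R)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma \ref{recognition} for the functors in (1). Homotopy invariance is Proposition \ref{homotopy}. Since supports are compact, $\perfc{-}$ takes directed unions of open sets to directed unions of categories. The pushout property follows from Proposition \ref{dense}, (F3) and (F4). This proves (1).

Under the hypothesis of (2) the spectrum $K(R)$ is connective. By (1), so is $K(\perfc{O})$ for every ENR $O$. Now (2) follows from the last part of Proposition \ref{dense}.

By (2), (F1) and Proposition \ref{homotopy}, Lemma \ref{recognition} applies to $L(\perfc{-})$. Taking cofibres and using (F1) again gives (3).

In (4), the hypothesis implies that $K_0(\perfc{S^n})$ is generated by classes from the two contractible open sets. So it is generated by the image of $K_0(\perfc{\pt})$. By (1), the cokernel of that image is $K_{-n}(R)$.
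\end{proof}

\begin{corollary}
Let $R$ be regular Noetherian of finite Krull dimension, with $2$ invertible. For every compact polyhedron $X$ the map $W^c_*(X)\to W^p_*(X)$ is an isomorphism. Equivalently, the quotient of $\perfc{X}$ by the constructible complexes has zero Witt groups.
\end{corollary}
\begin{proof}
The inclusion of constructible complexes commutes with duality and with simplicial pushforward. By \cite[\S3.6]{woolf} and Theorem \ref{main}, it induces a map of homology theories on finite simplicial pairs. The two categories coincide for a point. The second statement follows from (F1).
\end{proof}

\section{Signature defects and the failure of excision}\label{counter}

In this section $2$ is invertible in $R$, and there is a ring homomorphism $R\to\rr$. The main example is $R=\qq$. We use the language of (F2). A form of dimension $n$ on $\F$ is the same as a symmetric map $\F\otimes\F\to\omega_X[-n]$.

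\subsection{A class on the Hawaiian earring}

Let $C$ be the circle obtained from the quotient map $e:[0,1]\to C$, with base point $e(0)$. Let $\E=e_*R_{[0,1]}$, and let $\delta$ be the skyscraper sheaf with stalk $R$ at the base point. Evaluation at $0$ and at $1$ gives two maps $u,v:\E\to\delta$.

The fibre product $[0,1]\times_C[0,1]$ consists of the diagonal and two isolated points. So if $\F$ is a finite sum of copies of $\E$ and $\delta$, then $\Gamma(C;\F)$ and $\Gamma(C;\F\otimes\F)$ are concentrated in degree $0$. A form of dimension $0$ on $\F$ is then a symmetric linear functional on $\Gamma(C;\F\otimes\F)$. Two maps $x,y:\F\to\delta$ define such a form $xy=\frac12(x\otimes y+y\otimes x)$. Since $(0,0)$ and $(1,1)$ both lie on the diagonal,
\begin{equation}\label{relation}
u\otimes u=v\otimes v\quad\text{on }\Gamma(C;\E\otimes\E).
\end{equation}

Give $\E$ the form $uv$. The induced form on $\Gamma(C;\E)=R$ is non-degenerate, so $\Gamma(C;\partial\E)=0$.

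Let $H$ be the Hawaiian earring. It is the union of copies $C_n$ of $C$, with a common base point and with diameters tending to $0$. Let $\E_n$ be the copy of $\E$ on $C_n$. The sequence $(\partial\E_n)$ is null, by Lemma \ref{bars} with $h$ and $s$ constant. So there is a class
\[
\xi=\Big[\bigoplus_n\partial\E_n\Big]\in W^p_{-1}(H).
\]
Each summand is a boundary, but $\bigoplus\E_n$ is not perfect.

\begin{proposition}\label{nonzero}
Let $g:H\to Z$ be a map of spaces. Suppose that for each $N$ there is a map $p:Z\to Y$ to a finite connected graph such that $pg|_{C_n}$ is essential for $n\le N$ and constant for $n>N$. Then $g_*\xi$ has infinite order.
\end{proposition}

\begin{proof}
By extension of scalars we may take $R=\rr$. Suppose $q\,g_*\xi=0$ with $q\ge1$. By (F2), the sum of $q$ copies of $g_*\bigoplus\partial\E_n$ is the boundary of a form on some $\ob{P}\in\perfc{Z}$. Let $b=\dim H^0(Z;\ob{P})$, which is finite. We shall show that $N\le4b$ for every $N$, which is absurd.

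Choose $p$ for the given $N$. Let $w_1,\dots,w_N\in\pi_1Y$ be the non-trivial classes of the first $N$ circles. Let $\E'$ be the sum of $q$ copies of $\bigoplus_{n\le N}(pg)_*\E_n$. For $n>N$ we have $(pg)_*\partial\E_n=0$. So there is an isometry
\begin{equation}\label{sameboundary}
\partial(p_*\ob{P})\cong\partial\E'.
\end{equation}

A representation $\alpha:\pi_1Y\to SO(m)$ defines a local system $\ob{L}_\alpha$ with an inner product. It therefore defines a duality-preserving functor $\Gamma_\alpha=\Gamma(Y;-\otimes\ob{L}_\alpha)$ from $\perfc{Y}$ to $\perfc{\pt}$. We write $\Gamma_1$ for the functor given by the trivial representation of rank $m$. The form $\Gamma_\alpha\E'$ is the sum of $q$ copies of each of the symmetric matrices
\[
S_n(\alpha)=\tfrac12\big(\alpha(w_n)+\alpha(w_n)^{-1}\big),\qquad n\le N.
\]
Let $\nu(\alpha)$ be the total number of negative eigenvalues of $S_1(\alpha),\dots,S_N(\alpha)$.

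Suppose first that all the $S_n(\alpha)$ are invertible. Let $\cat{A}\subset\perfc{Y}$ consist of the objects killed by both $\Gamma_\alpha$ and $\Gamma_1$. It contains $\partial\E'$. The difference of the signatures of $\Gamma_\alpha$ and $\Gamma_1$ defines a homomorphism
\[
\rho:\pi_0L(\perfc{Y}/\cat{A})\to\zz,\qquad\rho(\E')=-2q\,\nu(\alpha).
\]
Since $\pi_{-1}L(\rr)=0$, Theorem \ref{main} shows that $W^p_0(Y)$ is generated by a form supported at a point. So $\rho$ vanishes on the image of $W^p_0(Y)$. By (\ref{sameboundary}) and (F1), the class $[p_*\ob{P}]-[\E']$ lies in that image. Thus $\rho(p_*\ob{P})=\rho(\E')$. A signature is bounded by the dimension of $H^0$, so
\begin{equation}\label{bound}
2\nu(\alpha)\le\dim H^0\Gamma_\alpha(p_*\ob{P})+mb.
\end{equation}

The group $\pi_1Y$ is free, so the representations form a connected real analytic manifold $SO(m)^r$. Let $\ob{O}$ be its ring of polynomial functions, and $\ob{L}$ the tautological local system of free $\ob{O}$-modules. By the first consequence of Lemma \ref{criterion}, $\Gamma(Y;p_*\ob{P}\otimes\ob{L})$ is a perfect complex of $\ob{O}$-modules. By the projection formula its fibre at $\alpha$ is $\Gamma_\alpha(p_*\ob{P})$. Semicontinuity now gives a Zariski neighbourhood of the trivial representation on which
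\[
\dim H^0\Gamma_\alpha(p_*\ob{P})\le\dim H^0\Gamma_1(p_*\ob{P})=mb,
\]
and on which all the $S_n(\alpha)$ are invertible. There (\ref{bound}) gives $\nu(\alpha)\le mb$. This neighbourhood is dense in the usual topology, and $\nu$ is lower semicontinuous in that topology. Hence $\nu(\alpha)\le mb$ for \emph{every} $\alpha$.

Free groups are residually finite, so some finite quotient of $\pi_1Y$ kills none of $w_1,\dots,w_N$. Let $\alpha$ be the sum of two copies of its regular representation; this has determinant $1$. The eigenvalues of $\alpha(w_n)$ are the $k$th roots of unity, with equal multiplicities, for some $k\ge2$. At least a quarter of them have negative real part. So $Nm/4\le\nu(\alpha)\le mb$.
\end{proof}

\subsection{Small null-bordisms}

Write $SY$ for the unreduced suspension of $Y$, and $h:SY\to[0,1]$ for the height function. Give the sheaf $\ob{V}=\E\oplus\delta$ on $C$ the form $\beta=uv-w^2$, where $w$ is the projection to $\delta$. The form $w^2$ on $\delta$ is non-degenerate, so $\partial\ob{V}\cong\partial\E$.

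\begin{lemma}\label{bordism}
For each $n\ge1$ there is a constructible sheaf $\G_n$ on the sphere $SC$, with finitely generated free stalks, and a form of dimension $1$ on $\G_n$, with the following properties.
\begin{enumerate}
\item Over each interval $(\frac{j}{n},\frac{j+1}{n})$, it is the product of $(\ob{V},\beta)$ with the orientation form on the constant sheaf of the interval.
\item The complex $h_*\G_n$ is a finite sum of constant sheaves on half-open intervals of length $1/n$.
\item The induced form on $h_*\G_n$ is non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ob{W}=\E\oplus\E$, with projections $\mathrm{pr}_i$ and evaluation maps $u_i,v_i$ for $i=1,2$. Put $x_i=\frac12(u_i+v_i)$ and $y_i=\frac12(u_i-v_i)$. Define maps $\ob{W}\to\ob{V}$ by
\[
\lambda_+=(\mathrm{pr}_1,\ x_1+y_2),\qquad\lambda_-=(\mathrm{pr}_2,\ y_1-x_2).
\]
Since $u_iv_i=x_i^2-y_i^2$, we have
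\[
\lambda_+^*\beta=-y_1^2-y_2^2-2x_1y_2,\qquad\lambda_-^*\beta=-y_1^2-y_2^2+2x_2y_1.
\]
The difference is $2(x_1y_2+x_2y_1)=u_1u_2-v_1v_2$, which vanishes by (\ref{relation}). So $\lambda_+^*\beta=\lambda_-^*\beta$.

On global sections $u=v$. Hence $\beta$ induces the form $\mathrm{diag}(1,-1)$ on $\Gamma(C;\ob{V})=R^2$, and the maps on global sections are
\begin{equation}\label{sections}
\lambda_+(t_1,t_2)=(t_1,t_1),\qquad\lambda_-(t_1,t_2)=(t_2,-t_2).
\end{equation}
Their images $\ell_+$ and $\ell_-$ are complementary isotropic lines.

Subdivide $[0,1]$ at the points $j/n$, and define $\G_n$ as follows.
\begin{itemize}
\item Over each open edge it is the pullback of $\ob{V}$.
\item Over each interior vertex it is $\ob{W}$. The generisation maps are $\lambda_+$ to the edge on the left and $\lambda_-$ to the edge on the right.
\item At the poles $h=0$ and $h=1$ its stalks are $\ell_-$ and $\ell_+$ respectively. The generisation maps are the inclusions into $\Gamma(C;\ob{V})$.
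\end{itemize}

By proper base change, $h_*(\G_n\otimes\G_n)$ is a constructible sheaf in degree $0$. Its stalks are $\Gamma(C;\ob{V}\otimes\ob{V})$, $\Gamma(C;\ob{W}\otimes\ob{W})$ and $\ell_\pm\otimes\ell_\pm$. On these take the functionals $\beta$, $\lambda_\pm^*\beta$ and $0$ respectively. We have checked that they are compatible with the generisation maps. So they define a symmetric map
\[
h_*(\G_n\otimes\G_n)\to R_{(0,1)}=\omega_{[0,1]}[-1].
\]
Its adjoint $\G_n\otimes\G_n\to\omega_{SC}[-1]$ is a form satisfying (1).

By (\ref{sections}), $h_*\G_n$ is the sum over the edges $[t,t']$ of $R_{[t,t')}\oplus R_{(t,t']}$. The two summands correspond to $\ell_-$ and $\ell_+$. This gives (2).

A map of sheaves to $R_{(0,1)}$ is determined by its restriction to the open edges. So the induced form on $h_*\G_n$ is an orthogonal sum over the edges. On each edge both summands are isotropic, and they are paired by twice the standard map $R_{[t,t')}\otimes R_{(t,t']}\to R_{(0,1)}$. That map exhibits the duality $DR_{(t,t']}\cong R_{[t,t')}[1]$. This gives (3).
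\end{proof}

\subsection{The counterexamples}

A space is \emph{cohomologically locally connected} if every neighbourhood of a point contains a smaller one such that the restriction map on reduced integral sheaf cohomology is zero. This holds if the constant sheaf $\zz$ is perfect. Indeed, the image of a suitable restriction map is then finitely generated, and each generator vanishes near the point.

\begin{theorem}\label{failure}
Suppose $2$ is invertible in $R$ and $R$ admits a homomorphism to $\rr$. There is a space $X$, with closed subsets $A,B$ whose interiors cover it, such that the kernel of
\[
W^p_0(B,A\cap B)\to W^p_0(X,A)
\]
contains an element of infinite order. One can arrange either of the following.
\begin{enumerate}
\item $X=SH$, $A=h^{-1}[\frac13,1]$ and $B=h^{-1}[0,\frac23]$. All four spaces are then $2$-dimensional Peano continua.
\item All four spaces are separable metrisable, and their constant sheaves $\zz$ are perfect. In particular they are cohomologically locally connected.
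\end{enumerate}
\end{theorem}

\begin{proof}
(1) Place $\G_n$ on $SC_n\subset SH$. The sequence $(\G_n)$ is null by Lemma \ref{bars}, with $s$ the suspension of the base point. Put $\F_n=\partial\G_n$. By Lemma \ref{null}, the form $\F=\bigoplus\F_n$ is the boundary of the perfect complex $\bigoplus\G_n$. So $[\F]=0$ in $W^p_0(X)$.

Fix an irrational $c\in(\frac13,\frac23)$. Let $\F_n^-=(\F_n)_{\{h<c\}}$, with the form pulled back along $\F_n^-\to\F_n$. This complex is constructible. By Lemma \ref{bordism}(3) we have $h_*\F_n=0$, and so $h_*\F_n^-=(h_*\F_n)_{[0,c)}=0$. Lemma \ref{bars} shows that $(\F_n^-)$ is null. Hence $\F^-=\bigoplus\F_n^-$ lies in $\perfc{B}$.

The form on $\F_n^-$ is non-degenerate away from height $c$, so its boundary can be computed near that height. There, by Lemma \ref{bordism}(1), $\F_n^-$ is up to sign the product of $\partial\E_n$ with $R_{(-\infty,c)}$ and its orientation form. The boundary of the second factor is a point. So $\partial\F_n^-$ is $\pm\partial\E_n$, placed at height $c$, with a sign independent of $n$.

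Thus $\F^-$ defines a class $z\in W^p_0(B,A\cap B)$. Its boundary in $W^p_{-1}(A\cap B)$ is $\pm i_*\xi$, where $i:H\to H\times[\frac13,\frac23]$ is the inclusion at height $c$. Proposition \ref{nonzero} applies to $i$, using the projections onto $C_1\cup\dots\cup C_N$. So $z$ has infinite order. On the other hand, the cone of $\F^-\to\F$ lies in $\perfc{A}$. The image of $z$ in $W^p_0(X,A)$ is therefore that of $[\F]$, which is zero.

\medskip
(2) We map the first example into one with better local cohomology, in such a way that $\xi$ survives.

Let $G$ be a wedge of two circles $a$ and $b$. Let $\theta:G\to G$ be a based PL map with $a\mapsto[a,b]$ and $b\mapsto[a^2,b]$. It is zero on reduced cohomology. It is injective on $\pi_1$, since two non-commuting elements of a free group freely generate a subgroup.

Let $M_n$ be the mapping telescope of the sequence of $n$ maps
\[
G\xrightarrow{\theta}G\xrightarrow{\theta}\cdots\xrightarrow{\theta}G\to\pt.
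\]
Give it the height function $h:M_n\to[0,1]$ for which each cylinder has length $1/n$. The base points form a section, whose image we call $I$. Let $M_n'$ be a copy of $M_n$ with the height reversed. Glue the two along their sections, preserving height, to obtain a polyhedron $Y_n=M_n\cup_IM_n'$.

Let $Y$ be the subspace of the fibre product of all the $Y_n$ over $[0,1]$ consisting of the points with at most one coordinate outside $I$. This is a compact metrisable space of dimension $2$. It is the union of the $Y_n$ along $I$, and $Y_n$ shrinks fibrewise to $I$ as $n\to\infty$. Because $\theta$ is zero on reduced cohomology,
\[
h_*\zz_{M_n-I}\cong\bigoplus_{0\le j<n}\zz^2_{[j/n,(j+1)/n)}[-1],
\]
and the mirror image formula holds for $M_n'$. By Lemmas \ref{null} and \ref{bars}, the sheaf $\zz_{Y-I}=\bigoplus_n\zz_{Y_n-I}$ is perfect. Hence $\zz_Y$ is perfect.

Sliding the loop $a$ along $M_n$ gives based loops $\gamma_{n,t}$ at height $t$, with $\gamma_{n,1}$ constant. Similarly there are loops $\gamma'_{n,t}$ in $M_n'$, with $\gamma'_{n,0}$ constant. Sending $C_n\times\{t\}$ to the commutator $[\gamma_{n,t},\gamma'_{n,t}]$ defines a height-preserving map $H\times[0,1]\to Y$. It is continuous because each of its coordinates is. For $t=0$ and $t=1$, each commutator has a based null-homotopy in its fibre of $Y_n$. These null-homotopies extend our map, again coordinatewise, over cones on the two ends. After reparametrising we obtain $g:SH\to Y$ with $hg=\kappa h$, where $\kappa:[0,1]\to[0,1]$ is monotone and is the identity on $[\frac13,\frac23]$.

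Now put
\[
X'=\{(y,t)\in Y\times[0,1]:|h(y)-t|<\tfrac16\},
\]
with closed subsets $A'=\{t\ge\frac13\}$ and $B'=\{t\le\frac23\}$. Each of $X'$, $A'$, $B'$ and $A'\cap B'$ is open in the product of $Y$ with a compact interval. So its constant sheaf is perfect. The map $g'=(g,hg):SH\to X'$ takes $A$ to $A'$ and $B$ to $B'$. By naturality, the class $g'_*z\in W^p_0(B',A'\cap B')$ maps to zero in $W^p_0(X',A')$, and its boundary is $\pm(g'i)_*\xi$.

It remains to check that Proposition \ref{nonzero} applies to $g'i$. Project $A'\cap B'$ to the part of $Y$ over $[\frac16,\frac56]$, and collapse $Y_n$ fibrewise to $I$ for $n>N$. The resulting polyhedron is homotopy equivalent to a wedge of $2N$ copies of $G$. For $n>N$ the circle $C_n$ maps to a point. For $n\le N$ it maps to the commutator of two elements of different free factors. Both elements are non-trivial, since $\theta$ is injective on $\pi_1$, so the commutator is non-trivial. Hence $g'_*z$ has infinite order.
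\end{proof}

\begin{remark}
For finite-dimensional, locally compact, separable metrisable spaces, being an ENR is the same as being locally contractible. So Theorem \ref{failure} shows that local contractibility of the overlap in Theorem \ref{main} cannot be replaced by its cohomological analogue. Both counterexamples depend on arbitrarily small essential loops. We have not determined whether local simple connectivity is enough for excision. Nor have we determined whether excision can fail over rings, such as finite fields, with no homomorphism to $\rr$.
\end{remark}

\end{document}
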